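# The sharp growth rate of Lipschitz retractions between finite subset spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X(n)$ be the space of nonempty subsets of a metric space $X$ with at most $n$ points, equipped with the Hausdorff metric. If $X$ is a normed space or an Hadamard space, we construct a $12n$-Lipschitz retraction $X(n)\to X(k)$ for every $k<n$. For $k=n-1$ this matches the order of the lower bound of Akofor and Kovalev. For a Hilbert space $H$ we determine the optimal constant in the whole range of parameters: up to universal factors it is $k+\sqrt{\min\{\dim H,\log n\}}$. We also characterize the dual Banach spaces in which the constant is bounded in $n$ for fixed $k$, and we show that the absolute Lipschitz retract constant of $\mathbb R^m(k)$ has order $k+\sqrt m$.

## 1. Introduction

Write $d_H$ for the Hausdorff distance. For $1\le k<n$, let $\Lambda_{n,k}(X)$ be the infimum of the Lipschitz constants of retractions $X(n)\to X(k)$. Such a retraction is a stable way to replace $n$ data points by at most $k$ cluster centres. All normed spaces below are real and nonzero, and all Hadamard spaces have more than one point.

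### Previous results

Kovalev [K1] proved $\Lambda_{n,n-1}=O(n^{3/2})$ for Hilbert spaces. Bačák and Kovalev [BK] proved a polynomial bound for Hadamard spaces, and Akofor [A] obtained partial results for normed spaces.

Akofor and Kovalev [AK, Theorem 1.3] proved that $\Lambda_{n,n-1}(X)\ge n-3$ for every normed or Hadamard space $X$. Restricting a retraction to $X(k+1)$ gives
$$\Lambda_{n,k}(X)\ge\max\{1,k-2\}\ge k/3. \tag{1}$$

The best upper bounds are in two recent papers of Kovalev. In [K2] he proved, for normed and Hadamard spaces,
$$\Lambda_{n,k}(X)\le 2+8n(n-1),\qquad \Lambda_{n,n-1}(X)\le 1+48n\log(n+1).$$
He also proved $\Lambda_{n,k}(X)\le\lambda(2n-1)$ when $X$ is an *absolute $\lambda$-Lipschitz retract*, that is, a $\lambda$-Lipschitz retract of every metric space containing it. In [K3, Theorem 1.3] he showed that for such $X$ the space $X(k)$ is an absolute $(6k-5)\lambda$-Lipschitz retract. This gives $\Lambda_{n,k}(\mathbb R^m)=O(k\sqrt m)$.

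These results leave the order of $\Lambda_{n,n-1}$ undetermined even for Hilbert space. For fixed $k$ they leave a gap between a constant and $n^2$.

### New results

Let $W_1$ be the $1$-Wasserstein distance. A *$K$-Lipschitz barycenter* on $X$ is a map $\beta$ from the finitely supported probability measures on $X$ to $X$ such that $\beta(\delta_x)=x$ and $d(\beta(\mu),\beta(\nu))\le KW_1(\mu,\nu)$. Normed spaces have one with $K=1$. So do Hadamard spaces [S] and, more generally, complete spaces with a conical geodesic bicombing (see [K2]).

**Theorem A.** *If $X$ has a $K$-Lipschitz barycenter, then $\Lambda_{n,k}(X)\le 12Kn$ for all $1\le k<n$. In particular, for every normed space and every Hadamard space,*
$$n-3\le\Lambda_{n,n-1}(X)\le 12n .$$

This settles the order of growth studied in [AK], for all the spaces in its main theorems. By (1), it gives the sharp order of $\Lambda_{n,k}$ whenever $k$ is at least a fixed proportion of $n$. In Hilbert spaces we determine the order for all $k$, all $n$ and all dimensions.

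**Theorem B.** *Let $H$ be a Hilbert space of finite or infinite dimension, let $1\le k<n$, and put $\kappa=\min\{\dim H,\log n\}$. Then*
$$\tfrac1{64}\,(k+\sqrt\kappa)\le\Lambda_{n,k}(H)\le 60\,(k+\sqrt\kappa).$$

The term $\sqrt\kappa$ comes from a linear obstruction, different from the topological one in [AK]. For a Banach space $X$, the *projection constant* $\lambda(X)\in[1,\infty]$ is the infimum of those $\lambda$ such that every Banach space containing $X$ admits a linear projection onto $X$ of norm at most $\lambda$. The space is *injective* if $\lambda(X)<\infty$.

**Theorem C.** *(a) If $X$ is a normed space of dimension $m<\infty$ and $n\ge 289^m+k-1$, then $\Lambda_{n,k}(X)\ge\lambda(X)/13$.*

*(b) If $X$ is a dual Banach space and $k\ge1$, then $\sup_n\Lambda_{n,k}(X)\ge\lambda(X)/13$. The supremum is finite if and only if $X$ is injective.*

The "if" direction in (b) follows from [K3]. Finally, we replace the bound $O(k\sqrt m)$ of [K3] by the sharp one.

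**Corollary D.** *For Euclidean $\mathbb R^m$, the optimal absolute Lipschitz retract constant of $\mathbb R^m(k)$ lies between $(k+\sqrt m)/64$ and $480(k+\sqrt m)$.*

The numerical constants are not optimized. We do not determine the order of $\Lambda_{n,k}(X)$ for general normed or Hadamard spaces when $k=o(n)$. Our results place the worst case between the orders $k+\sqrt{\log n}$ and $n$.

### Methods and credits

The proof of Theorem A follows [K2] in using the single-linkage tree, its cut height, linear interpolation of metrics, and barycenters. We replace the harmonic interpolation used there by two devices. First, we weight clusters by the lengths of their minimal spanning trees. These are essentially the weights used for protein sequences by Gerstein, Sonnhammer and Chothia [GSC]. Second, we average over the height of the cut. With these choices both error terms telescope.

The upper bound in Theorem B averages Steiner points of clusters. The Steiner point is a classical Lipschitz selector (see [PY]), the stability of single linkage is studied in [CM], and a similar factor $\sqrt{\log n}$ appears in the extension theorem of [JL].

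Theorem C combines a construction of finite sets from a net with linearization by averaging derivatives, a method that goes back to Lindenstrauss [L].

**Notation.** Let $(I,d)$ be a finite pseudometric space and $t\ge0$. The *$t$-components* are the connected components of the graph joining $i$ and $j$ when $d(i,j)\le t$. We write $C_t(i)$ for the $t$-component containing $i$.

## 2. The linear bound

Theorem A follows from a statement about arbitrary metric spaces.

**Proposition 1.** *Let $X$ be a metric space and $k\ge1$. To each nonempty finite $A\subset X$ and each $a\in A$ one can assign a probability measure $\nu_{A,a}$ on $A$ so that:*

1. *for each $A$, there are at most $k$ distinct measures $\nu_{A,a}$;*
2. *if $|A|\le k$, then $\nu_{A,a}=\delta_a$;*
3. *for all $A,B$ and $a\in A$ there is $b\in B$ with $W_1(\nu_{A,a},\nu_{B,b})\le 6(|A|+|B|)\,d_H(A,B)$.*

Given the proposition, $r(A)=\{\beta(\nu_{A,a}):a\in A\}$ is a $12Kn$-Lipschitz retraction $X(n)\to X(k)$. Together with (1), this proves Theorem A.

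### 2.1. Weights on clusters

Let $(I,d)$ be a finite pseudometric space. A *cluster* is a set that is a $t$-component for some $t\ge0$. The least such $t$ is its *height* $h(C)$. Any two clusters are nested or disjoint.

If $h(C)>0$, the *children* of $C$ are the $t$-components contained in $C$ for $t$ slightly smaller than $h(C)$. They partition $C$.

Let $N_t(C)$ be the number of $t$-components that meet the cluster $C$, and put
$$\ell(C)=\int_0^\infty (N_t(C)-1)\,dt .$$
Thus $\ell(C)=0$ if $h(C)=0$. For a child $D$ of $C$, define
$$w(D)=\ell(D)+h(C),\qquad W(C)=\ell(C)+h(C),\qquad p(D)=\frac{w(D)}{W(C)} .$$
Sums over $D$ will always run over the children of $C$.

**Lemma 2.** *For each cluster $C$ we have $\operatorname{diam}C\le\ell(C)$. If $h(C)>0$, then $\sum_Dp(D)=1$, and each $w(D)$ is a sum of at most $|D|$ heights of clusters contained in $C$, with repetitions allowed. In particular, $w(D)\le|D|\,h(C)$.*

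*Proof.* Suppose $h=h(C)>0$ and $C$ has $q$ children. Then
$$W(C)=\int_0^hN_t(C)\,dt=\sum_D\int_0^hN_t(D)\,dt=\sum_Dw(D).$$
Equivalently,
$$\ell(C)=\sum_D\ell(D)+(q-1)h. \tag{2}$$
By induction, $\ell(C)$ is a sum of at most $|C|-1$ heights of clusters contained in $C$. This gives the assertion about $w(D)$.

Any two points of $C$ can be joined by passing through distinct children, with steps of length at most $h$ between consecutive children. Hence $\operatorname{diam}C\le\sum_D\operatorname{diam}D+(q-1)h$. Clusters of height zero have diameter zero, so the diameter bound follows from (2) by induction. ∎

Let $\varphi:I\to\mathbb R$ be $1$-Lipschitz. If $h(C)=0$, let $f(C)$ be the common value of $\varphi$ on $C$. Otherwise define recursively
$$f(C)=\sum_Dp(D)f(D). \tag{3}$$
Each $f(C)$ is an average of values of $\varphi$ on $C$. For a child $D$ of $C$, Lemma 2 therefore gives
$$|f(C)-f(D)|\le(1-p(D))\,W(C)=\sum_{D'\ne D}w(D')\le(|C|-|D|)\,h(C). \tag{4}$$

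### 2.2. Averaging the cut

Let $s\ge0$ be the least number for which $I$ has at most $k$ $s$-components. For $i\in I$, put
$$F_i=\int_0^1f\big(C_{s/u}(i)\big)\,du. \tag{5}$$

Let $E_0\subsetneq E_1\subsetneq\dots\subsetneq E_q=I$ be all the clusters containing $i$. For $j\ge1$, set $\alpha_j=\min\{1,s/h(E_j)\}$. Since $C_{s/u}(i)\supset E_j$ exactly when $u\le s/h(E_j)$,
$$F_i=\varphi(i)+\sum_{j=1}^q\alpha_j\big(f(E_j)-f(E_{j-1})\big). \tag{6}$$
Combining this with (4), we get
$$|F_i-\varphi(i)|\le(|I|-1)\,s. \tag{7}$$

The numbers $h$, $\ell$, $f$, $s$ and $F_i$ are unchanged if points at distance zero are identified.

When $I=A\subset X$, formula (5) has the form $F_a=\int\varphi\,d\nu_{A,a}$ for a probability measure $\nu_{A,a}$ on $A$ that does not depend on $\varphi$. This defines the measures in Proposition 1.

Since $s/u\ge s$, the measure $\nu_{A,a}$ depends only on the $s$-component of $a$. This gives property 1. If $|A|\le k$, then $s=0$, which gives property 2.

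### 2.3. Proof of property 3

Let $\varepsilon=d_H(A,B)$. Pair each point of either set with a nearest point of the other. This gives a set $I\subset A\times B$ with $N:=|I|\le|A|+|B|$ that projects onto both factors. Its elements $i=(a_i,b_i)$ satisfy $d(a_i,b_i)\le\varepsilon$.

Fix a $1$-Lipschitz function $\varphi:X\to\mathbb R$. For $\theta\in[0,1]$, put
$$d_\theta(i,j)=(1-\theta)d(a_i,a_j)+\theta d(b_i,b_j),\qquad \varphi_\theta(i)=(1-\theta)\varphi(a_i)+\theta\varphi(b_i).$$
Then $d_\theta$ is a pseudometric on $I$, and a metric for $0<\theta<1$. The function $\varphi_\theta$ is $1$-Lipschitz for $d_\theta$. Writing primes for derivatives in $\theta$, we have $|d_\theta'|\le2\varepsilon$ and $|\varphi_\theta'|\le\varepsilon$.

Apply the construction to $(I,d_\theta,\varphi_\theta)$ to obtain $F_i(\theta)$. By invariance under identification of points at distance zero,
$$F_i(0)=\int\varphi\,d\nu_{A,a_i},\qquad F_i(1)=\int\varphi\,d\nu_{B,b_i}.$$
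By Kantorovich–Rubinstein duality, it suffices to prove that $|F_i(1)-F_i(0)|\le6N\varepsilon$. This follows from the next two steps.

**Step 1: $|F_i'|\le(6N-5)\varepsilon$ outside a finite set.**

Remove from $[0,1]$ the endpoints and all $\theta$ at which two non-identical functions among the affine functions $\theta\mapsto d_\theta(i,j)$ agree. On each remaining interval the ordering of the distances, including ties, is constant. Hence the tree of clusters is constant there, and $s$ and each height coincide with one of these affine functions. By (2) and Lemma 2,
$$|s'|\le2\varepsilon,\qquad |h(C)'|\le2\varepsilon,\qquad |w(D)'|\le2\varepsilon|D|.$$

We claim that every cluster satisfies
$$|f(C)'|\le(2|C|-1)\,\varepsilon. \tag{8}$$
This holds for singletons. For any other cluster, differentiate $W(C)f(C)=\sum_Dw(D)f(D)$ to obtain
$$f(C)'=\sum_Dp(D)f(D)'+\sum_Dw(D)'\,\frac{f(D)-f(C)}{W(C)}.$$
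By induction and the first inequality in (4),
$$|f(C)'|\le\varepsilon\sum_Dp(D)(2|D|-1)+2\varepsilon\sum_D|D|\,(1-p(D))=(2|C|-1)\,\varepsilon .$$
This proves (8).

Now differentiate (6), noting that $\varphi_\theta(i)=f(E_0)$. Since $1\ge\alpha_1\ge\dots\ge\alpha_q\ge0$, the terms in which $f$ is differentiated form a convex combination of the numbers $f(E_j)'$. By (8), they contribute at most $(2N-1)\varepsilon$ in absolute value.

On our interval, either $\alpha_j\equiv1$ or $\alpha_j=s/h(E_j)<1$. In both cases $|\alpha_j'|\le4\varepsilon/h(E_j)$. By (4), the remaining terms contribute at most
$$\sum_{j=1}^q4\varepsilon\,(|E_j|-|E_{j-1}|)\le4(N-1)\varepsilon .$$
Adding the two bounds completes Step 1.

**Step 2: $F_i$ is continuous on $[0,1]$.**

Fix $\theta_0\in[0,1]$. If $t>0$ is not a value of $d_{\theta_0}$, then the threshold graph does not change when $t$ and $\theta_0$ are slightly perturbed. Consequently each $d_{\theta_0}$-cluster $C$ is a $d_\theta$-cluster for $\theta$ near $\theta_0$. Moreover, $\ell_\theta(C)\to\ell_{\theta_0}(C)$ as $\theta\to\theta_0$, by dominated convergence.

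We show by induction on $|C|$ that $f_\theta(C)\to f_{\theta_0}(C)$ for these clusters. If $h_{\theta_0}(C)=0$, then all values of $\varphi_\theta$ on $C$ tend to $f_{\theta_0}(C)$, and the claim follows.

Suppose $h=h_{\theta_0}(C)>0$. The $d_{\theta_0}$-children $D$ of $C$ are $d_\theta$-clusters that partition $C$. Iterating (3) gives $f_\theta(C)=\sum_D\pi_D(\theta)f_\theta(D)$, where
$$\pi_D(\theta)=\prod_{j=1}^{v}\frac{\ell_\theta(G_{j-1})+h_\theta(G_j)}{\ell_\theta(G_j)+h_\theta(G_j)}$$
and $D=G_0\subsetneq\dots\subsetneq G_v=C$ is the full chain of $d_\theta$-clusters from $D$ to $C$.

For every small $\eta>0$ and all $\theta$ close enough to $\theta_0$, the set $D$ is an $(h-\eta)$-component and $C$ is an $(h+\eta)$-component for $d_\theta$. Thus $|h_\theta(G_j)-h|\le\eta$ for all $j\ge1$. Since $h>0$ and $v\le N$, replacing these heights by $h$ changes the product by a factor $1+o(1)$. The new product telescopes, so
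$$\pi_D(\theta)\longrightarrow\frac{\ell_{\theta_0}(D)+h}{\ell_{\theta_0}(C)+h}=p_{\theta_0}(D).$$
This completes the induction.

The function $s(\theta)$ is continuous, because changing all distances by at most $\eta$ changes $s$ by at most $\eta$. If $s(\theta_0)=0$, continuity of $F_i$ at $\theta_0$ follows from (7).

If $s(\theta_0)>0$, then for all but finitely many $u$ the number $s(\theta_0)/u$ is not a value of $d_{\theta_0}$. For those $u$, the cluster in (5) is independent of $\theta$ near $\theta_0$. Dominated convergence now gives $F_i(\theta)\to F_i(\theta_0)$.

This proves Proposition 1 and Theorem A. ∎

## 3. The upper bound in Hilbert space

For a nonempty finite set $C\subset H$, let $g$ be a standard Gaussian vector in a finite-dimensional subspace containing $C$. The Steiner point of $C$ is
$$\sigma(C)=\mathbb E\Big[g\,\max_{x\in C}\langle g,x\rangle\Big].$$
It does not depend on the subspace, since the component of $g$ orthogonal to the span of $C$ is centred and independent of the maximum. Also $\sigma(\{x\})=x$.

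We use two standard estimates, where $\|\cdot\|_2$ is the $L^2$ norm of a random variable. Testing against unit vectors and applying the Cauchy–Schwarz inequality gives
$$\|\mathbb E[g\,\psi(g)]\|\le\|\psi(g)\|_2. \tag{9}$$
If $n\ge2$ and $V$ is a set of at most $n^2$ vectors of norm at most $1$, then
$$\Big\|\max_{v\in V}|\langle g,v\rangle|\Big\|_2\le\gamma:=\sqrt{\min\{\dim H,\,10\log n\}}. \tag{10}$$
Indeed, the maximum is at most $\|g\|$, which gives the first bound. For the second, $\mathbb E\exp(\langle g,v\rangle^2/4)\le\sqrt2$, so Jensen's inequality gives $\mathbb E\max_v\langle g,v\rangle^2\le4\log(\sqrt2\,n^2)\le10\log n$.

### 3.1. The retraction

For a nonempty finite $A\subset H$, let $\rho(A)$ be the least $t$ such that $A$ can be partitioned into at most $k$ parts of diameter at most $t$. Transferring a partition by a nearest-point map shows that
$$|\rho(A)-\rho(B)|\le2d_H(A,B). \tag{11}$$

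Write $C^A_t(a)$ for the $t$-component of $a$ in $A$, and define
$$\Phi_A(a)=\int_1^2\sigma\big(C^A_{u\rho(A)}(a)\big)\,du,\qquad r(A)=\{\Phi_A(a):a\in A\}. \tag{12}$$
The map $\Phi_A$ is constant on each part of an optimal partition, so $|r(A)|\le k$. If $|A|\le k$, then $\rho(A)=0$ and $r(A)=A$. Note that (12) does not involve $n$.

### 3.2. The Lipschitz estimate

Let $A,B\in H(n)$ with $\varepsilon=d_H(A,B)>0$. Fix $a\in A$ and $b\in B$ with $\|a-b\|\le\varepsilon$. It suffices to prove
$$\|\Phi_A(a)-\Phi_B(b)\|\le(60k+13\gamma)\,\varepsilon, \tag{13}$$
because $13\gamma\le13\sqrt{10\kappa}\le60\sqrt\kappa$.

Take $g$ in the span of $A\cup B$, and define random variables
$$M_A(t)=\max_{x\in C^A_t(a)}\langle g,x\rangle,\qquad \psi_A=\int_1^2M_A(u\rho(A))\,du.$$
Define $M_B$ and $\psi_B$ in the same way, using $b$. Then $\Phi_A(a)=\mathbb E[g\psi_A]$ and $\Phi_B(b)=\mathbb E[g\psi_B]$. For each value of $g$, the function $M_A$ is nondecreasing and $M_A(0)=\langle g,a\rangle$.

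Put
$$Z=\max\{|\langle g,x-y\rangle|:x\in A,\ y\in B,\ \|x-y\|\le\varepsilon\}.$$
By (10), $\|Z\|_2\le\gamma\varepsilon$.

If $y\in C^B_t(b)$ and $x\in A$ satisfies $\|x-y\|\le\varepsilon$, then $x\in C^A_{t+2\varepsilon}(a)$. To see this, replace the points of a chain from $b$ to $y$ by points of $A$ within distance $\varepsilon$, starting at $a$ and ending at $x$. Hence $M_B(t)\le M_A(t+2\varepsilon)+Z$. With $\rho=\rho(A)$, inequality (11) now yields
$$\psi_B-\psi_A\le Z+\int_1^2\big(M_A(u\rho+6\varepsilon)-M_A(u\rho)\big)\,du. \tag{14}$$

Set
$$\tau=\max\{\rho,6\varepsilon\},\qquad Y_A=\frac{6\varepsilon}{\tau}\big(M_A(3\tau)-M_A(0)\big)\ge0 .$$
The integral in (14) is at most $Y_A$. If $\rho\le6\varepsilon$, this is immediate from monotonicity. If $\rho>6\varepsilon$, the integral equals
$$\frac1\rho\left(\int_{2\rho}^{2\rho+6\varepsilon}M_A(t)\,dt-\int_\rho^{\rho+6\varepsilon}M_A(t)\,dt\right),$$
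and monotonicity again gives the bound.

We next estimate $Y_A$. The component $C=C^A_{3\tau}(a)$ is a union of at most $k$ parts of an optimal partition of $A$, each of diameter at most $\tau$. Choose a representative in each part, with $a$ representing its own part. Let $x^*$ denote the representative of the part containing $x$.

Since $C$ is connected at threshold $3\tau$, the representatives are the vertices of a tree whose edges have length at most $5\tau$. The tree has at most $k-1$ edges, and
$$M_A(3\tau)-M_A(0)\le\max_{x\in C}|\langle g,x-x^*\rangle|+\sum_{\text{edges }\{p,q\}}|\langle g,p-q\rangle| .$$
The right side has $L^2$ norm at most $\tau\gamma+5\tau k$. Therefore $\|Y_A\|_2\le(6\gamma+30k)\varepsilon$.

Interchanging $A$ and $B$ produces a variable $Y_B$ with the same bound, and $|\psi_A-\psi_B|\le Z+Y_A+Y_B$. Now (9) gives (13). This proves the upper bound in Theorem B. ∎

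## 4. Lower bounds

We first show that, near an $m$-dimensional subspace, there is a finite-valued approximate projection onto it with a universal Lipschitz constant.

**Lemma 3.** *Let $E$ be an $m$-dimensional subspace of a normed space $Y$, and let $U=\{y\in Y:\operatorname{dist}(y,E)<1\}$. There is a $13$-Lipschitz map $A:U\to E(289^m)$ such that every point of $A(y)$ is within distance $4$ of $y$.*

*Proof.* Let $\mathcal N$ be a maximal $1$-separated subset of $E$. Every $y\in U$ is within distance $2$ of some point of $\mathcal N$. For $p,q\in\mathcal N$, put
$$t_{pq}(y)=\max\big\{0,\min\{1,\ 3-\|y-p\|,\ 4-\|y-q\|\}\big\},\qquad x_{pq}(y)=p+t_{pq}(y)(q-p).$$
The function $t_{pq}$ is $1$-Lipschitz, and it vanishes identically if $\|p-q\|\ge7$. Thus every $x_{pq}$ is $7$-Lipschitz. Define
$$A(y)=\{x_{pq}(y):p,q\in\mathcal N,\ \|y-p\|\le3\}.$$

If $\|y-q\|>4$, then $x_{pq}(y)=p=x_{pp}(y)$. So only points $p,q$ within distance $4$ of $y$ are needed to produce $A(y)$. These points form a $1$-separated subset of $E$ of diameter at most $8$, so there are at most $17^m$ of them by comparison of volumes. Hence $|A(y)|\le289^m$. By convexity, $A(y)$ lies within distance $4$ of $y$.

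Let $y,y'\in U$ and $\eta=\|y-y'\|$. Consider $x=x_{pq}(y)$ with $\|y-p\|\le3$. If $\|y'-p\|\le3$, then $x_{pq}(y')$ belongs to $A(y')$ and is within $7\eta$ of $x$.

Otherwise $3<\|y'-p\|\le3+\eta$. Then $x_{pq}(y')=p$, so $\|x-p\|\le7\eta$. Choose $o\in\mathcal N$ with $\|y'-o\|\le2$. Then $x_{op}(y')\in A(y')$ and $t_{op}(y')\ge1-\eta$. It follows that
$$\|x_{op}(y')-p\|\le\min\{1,\eta\}\,(5+\eta)\le6\eta .$$
In both cases $\operatorname{dist}(x,A(y'))\le13\eta$. Symmetry completes the proof. ∎

**Lemma 4.** *Let $X$ be a Banach space and $r:X(n)\to X(k)$ an $L$-Lipschitz retraction. Let $E\subset X$ be an $m$-dimensional subspace, where $n\ge289^m+k-1$. Let $Y$ be a finite-dimensional normed space containing $E$ as a subspace. Then for every $\eta>0$ there is a linear map $T:Y\to X$ with $\|T\|\le13L$ and $\|Tz-z\|\le\eta\|z\|$ for all $z\in E$.*

*Proof.* Take $U$ and $A$ from Lemma 3. Fix $R>0$, and put
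$$U_R=\{y\in U:\|y\|<R+2\},\qquad R'=R+6+8L.$$
Choose a set $P\subset X$ of $k-1$ points whose norms and mutual distances exceed $4R'$.

Let $y\in U_R$ and $x\in A(y)$. Then $|A(y)\cup P|\le n$, $\operatorname{diam}A(y)\le8$ and $\|x\|\le R+6$. Since $r$ fixes $\{x\}\cup P$,
$$d_H\big(r(A(y)\cup P),\ \{x\}\cup P\big)\le8L .$$
The $k$ closed balls of radius $8L$ centred at the points of $\{x\}\cup P$ are disjoint. Hence $r(A(y)\cup P)$ consists of exactly one point from each.

One of these points, which we call $G(y)$, has norm at most $R'$. The others have norm greater than $3R'$. For $y,y'\in U_R$, the point of $r(A(y')\cup P)$ nearest to $G(y)$ is therefore $G(y')$. It follows that $G:U_R\to X$ is $13L$-Lipschitz. Also,
$$\|G(z)-z\|\le8L+4\qquad(z\in E\cap U_R).$$

Convolve $G$ with a smooth probability density on $Y$ supported in the ball of radius $1/2$. The resulting map $\widetilde G$ is smooth on a neighbourhood in $Y$ of $\{z\in E:\|z\|\le R\}$. At each such $z$,
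$$\|D\widetilde G(z)\|_{Y\to X}\le13L,\qquad\|\widetilde G(z)-z\|\le15L+4 .$$

Fix a basis $e_1,\dots,e_m$ of $E$, independent of $R$, with $\sum_j\|e_j\|\le1$. Define
$$T=R^{-m}\int_{[0,R]^m}D\widetilde G\Big(\sum_jt_je_j\Big)\,dt .$$
Then $\|T\|\le13L$. Integrating first in $t_j$ gives $\|Te_j-e_j\|\le2(15L+4)/R$. Taking $R$ large proves the lemma. ∎

**Proof of Theorem C.** In case (a), fix $L>\Lambda_{n,k}(X)$. In case (b), assume that $\sup_n\Lambda_{n,k}(X)$ is finite and fix $L$ larger than it. In both cases $X$ is a dual space, and Lemma 4 applies with this $L$ to every finite-dimensional $E\subset X$.

Let $Z\supset X$ be a Banach space. For each finite-dimensional subspace $Y\subset Z$ and each $\eta>0$, apply Lemma 4 with $E=Y\cap X$ to obtain $T_{Y,\eta}$. If $E=\{0\}$, take $T_{Y,\eta}=0$.

Direct the pairs $(Y,\eta)$ by increasing $Y$ and decreasing $\eta$, and fix an ultrafilter containing all tails. For $z\in Z$, let $Qz$ be the weak* limit of $T_{Y,\eta}z$ along this ultrafilter. Then $Q:Z\to X$ is linear, $\|Q\|\le13L$, and $Q$ is the identity on $X$. Thus $\lambda(X)\le13L$, which proves both lower bounds.

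Conversely, an injective space $X$ is complemented in some $\ell_\infty(\Gamma)$, so it is an absolute Lipschitz retract. By [K3, Theorem 1.3], $X(k)$ is then an absolute $\mu$-Lipschitz retract for some finite $\mu$. Hence $\Lambda_{n,k}(X)\le\mu$ for all $n$. ∎

**Proof of the lower bound in Theorem B.** We use the classical formula of Grünbaum and Rutovitz [G, R]:
$$\lambda(\ell_2^m)=\frac{m\,\Gamma(m/2)}{\sqrt\pi\,\Gamma((m+1)/2)}\ge\sqrt{2m/\pi}.$$

Write $\Lambda=\Lambda_{n,k}(H)$. By (1), $k\le3\Lambda$, so it suffices to show that $\sqrt\kappa\le61\Lambda$. If $\kappa<7$, this follows from $\Lambda\ge1$. If $k>n/2$, then $\sqrt\kappa\le\sqrt{\log n}\le n/2<3\Lambda$.

In the remaining case, put $m=\lfloor\kappa/7\rfloor$. Then $m\ge1$, $\kappa/14\le m\le\dim H$, and
$$n-k+1\ge n/2\ge e^{7m}/2\ge289^m .$$
Restricting a retraction to subsets of an $m$-dimensional subspace and composing with the orthogonal projection shows that $\Lambda\ge\Lambda_{n,k}(\ell_2^m)$. By Theorem C(a),
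$$\Lambda\ge\frac1{13}\sqrt{\frac{\kappa}{7\pi}}\ge\frac{\sqrt\kappa}{61}.$$
This completes the proof of Theorem B. ∎

## 5. Proof of Corollary D

The lower bound follows from Theorem B, applied to the inclusion $\mathbb R^m(k)\subset\mathbb R^m(n)$ with $n$ large.

For the upper bound, let $\mathcal K$ be the space of nonempty compact subsets of $\mathbb R^m$ with the Hausdorff metric. The map (12) is $60(k+\sqrt m)$-Lipschitz on the finite sets, which are dense in $\mathcal K$. Since $S:=\mathbb R^m(k)$ is complete, this map extends to a retraction $r:\mathcal K\to S$ with the same constant.

Let $(M,d)$ be a metric space containing $S$, which is then closed in $M$. We extend the inclusion $S\subset\mathcal K$ to an $8$-Lipschitz map $J:M\to\mathcal K$. The composition $r\circ J$ will be the required retraction.

Let $\mathbb B$ be the closed unit ball of $\mathbb R^m$. For $z\in M$ and $P\in S$, put
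$$\Delta(z)=\operatorname{dist}(z,S),\qquad t_P(z)=6\Delta(z)-2d(z,P),$$
and define
$$J(z)=\overline{\bigcup_{P\in S:\ t_P(z)\ge0}\big(P+t_P(z)\mathbb B\big)} .$$
This set is nonempty. It is bounded because the relevant $P$ lie within $3\Delta(z)$ of $z$ and the radii are at most $4\Delta(z)$. For $z\in S$ we have $J(z)=z$.

Let $\eta=d(z,z')$, and let $x\in P+t_P(z)\mathbb B$ with $t_P(z)\ge0$. The function $t_P$ is $8$-Lipschitz. So if $t_P(z')\ge0$, then $\operatorname{dist}(x,J(z'))\le8\eta$.

Otherwise $d(z',P)>3\Delta(z')$. Given $\xi>0$, choose $Q\in S$ with $d(z',Q)\le\Delta(z')+\xi$ and $t_Q(z')\ge0$. Then
$$\begin{aligned}
\operatorname{dist}(x,Q)&\le t_P(z)+d_H(P,Q)\\
&\le8\eta+t_P(z')+d(z',P)+\Delta(z')+\xi\\
&\le8\eta+4\Delta(z')+\xi\\
&\le8\eta+t_Q(z')+3\xi .
\end{aligned}$$
Hence $\operatorname{dist}(x,J(z'))\le8\eta+3\xi$. Letting $\xi\to0$ and using symmetry shows that $J$ is $8$-Lipschitz. ∎

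## References

[A] E. Akofor, *On Lipschitz retraction of finite subsets of normed spaces*, Israel J. Math. 234 (2019), 777–808.

[AK] E. Akofor and L. V. Kovalev, *Growth rate of Lipschitz constants for retractions between finite subset spaces*, Studia Math. 260 (2021), 317–326.

[BK] M. Bačák and L. V. Kovalev, *Lipschitz retractions in Hadamard spaces via gradient flow semigroups*, Canad. Math. Bull. 59 (2016), 673–681.

[CM] G. Carlsson and F. Mémoli, *Characterization, stability and convergence of hierarchical clustering methods*, J. Mach. Learn. Res. 11 (2010), 1425–1470.

[GSC] M. Gerstein, E. L. L. Sonnhammer and C. Chothia, *Volume changes in protein evolution*, J. Mol. Biol. 236 (1994), 1067–1078.

[G] B. Grünbaum, *Projection constants*, Trans. Amer. Math. Soc. 95 (1960), 451–465.

[JL] W. B. Johnson and J. Lindenstrauss, *Extensions of Lipschitz mappings into a Hilbert space*, Contemp. Math. 26 (1984), 189–206.

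[K1] L. V. Kovalev, *Lipschitz retraction of finite subsets of Hilbert spaces*, Bull. Aust. Math. Soc. 93 (2016), 146–151.

[K2] L. V. Kovalev, *Lipschitz clustering in normed spaces and barycentric spaces*, arXiv:2610.31555 (2026).

[K3] L. V. Kovalev, *Symmetric products and finite subset spaces of absolute Lipschitz retracts*, arXiv:2610.10976 (2026).

[L] J. Lindenstrauss, *On nonlinear projections in Banach spaces*, Michigan Math. J. 11 (1964), 263–287.

[PY] K. Przesławski and D. Yost, *Continuity properties of selectors and Michael's theorem*, Michigan Math. J. 36 (1989), 113–134.

[R] D. Rutovitz, *Some parameters associated with finite-dimensional Banach spaces*, J. London Math. Soc. 40 (1965), 241–255.

[S] K.-T. Sturm, *Probability measures on metric spaces of nonpositive curvature*, Contemp. Math. 338 (2003), 357–390.
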